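\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\TT}{{\bf T}}
\title{Sharp large deviations for reinforced random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the height of the linearly reinforced and the once-reinforced random walks on the $b$-ary tree. For every $b\geq 2$ and every strength of reinforcement, transient or not, we find the upper tail up to a factor $1+o(1)$. The rate function is positive, analytic and strictly convex above the speed. For the linearly reinforced walk with positive speed, we find the exact polynomial asymptotics of the lower tail. For the once-reinforced walk, we prove that the lower tail has an exponential rate. These results settle and sharpen two conjectures of Zhang.
\end{abstract}

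\section{Introduction.}
Fix an integer $b\geq2$ and a number $c>1$. Let $\TT$ be the rooted tree in which every vertex has $b$ children. We write ${\bf 0}$ for the root, $h(v)$ for the distance from $v$ to the root (the {\em level} of $v$), and $\TT_v$ for the subtree formed by $v$ and its descendants. A reinforced walk starts at ${\bf 0}$. At each step it crosses an edge at its current position, chosen with probability proportional to the current weights. For the {\em linearly reinforced walk} $\{X_n\}$, an edge that has been crossed $k$ times has weight $1+k(c-1)$. For the {\em once-reinforced walk} $\{Y_n\}$, this weight is $1$ if $k=0$ and $c$ if $k\geq1$.

Pemantle (1988) represented $\{X_n\}$ as a walk in an independent Dirichlet environment. Put
\[
a=\frac1{2(c-1)},\qquad \mu=\frac{b\,\Gamma(a+1/4)^2}{\Gamma(a)\Gamma(a+1/2)}.
\]
The walk is transient if $\mu>1$ and recurrent if $\mu<1$; see also Lyons and Pemantle (1992). In all cases there is a constant $T\geq 0$ such that
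\[
h(X_n)/n\to T\quad\mbox{a.s.}\tag{1.1}
\]
For $c=2$, the speed $T$ was shown to be positive by Collevecchio (2006) when $b\geq70$ and by Aid\'ekon (2008) when $b\geq2$. By Qian and Xiao (2024), a transient walk has $T>0$ exactly when $c<2b+1$. Durrett, Kesten, and Limic (2002) proved that $\{Y_n\}$ is always transient and that $h(Y_n)/n$ converges a.s.\ to a constant $S>0$.

Zhang (2014) proved that, for $c=2$ and $b\geq70$, the limit
\[
\lim_{n\to\infty}\frac{-1}n\log\PP(h(X_n)\geq(T+\epsilon)n)\tag{1.2}
\]
exists and is positive, and he conjectured the same for all $b\geq2$. He also proved the corresponding statement for $\{Y_n\}$. Collevecchio, Takei, and Uematsu (2020) extended his result on (1.2) to $c=2$ and $b\geq4$, and indicated how to reach $b=3$. Aid\'ekon (2010) obtained large deviation principles for hitting times in uniformly elliptic environments, a class that excludes the Dirichlet environment.

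Our first theorem has no restriction on $b$ or $c$, and it gives the probability itself rather than its logarithm.\\

{\bf Theorem 1.} {\em Let $b\geq2$ and $c>1$. There are real-analytic functions $I,\Phi:(T,1)\to(0,\infty)$, with $I''>0$, such that
\[
\PP(h(X_n)\geq k)=\frac{\Phi(k/n)+o(1)}{\sqrt n}\,e^{-nI(k/n)}\qquad(n\to\infty),
\]
uniformly over $k\equiv n\pmod 2$ with $k/n$ in a compact subset of $(T,1)$. Moreover,
\[
I(T+)=0,\qquad I'(T+)=\max\{0,-\log\mu\},\qquad I(1-)=\log\frac{b+c}b.
\]
The same statements hold for $\{Y_n\}$, with its own functions $I$ and $\Phi$, with $S$ in place of $T$, and with $I'(S+)=0$.}\\

{\bf Remark 1.} Since $h(X_n)\equiv n\pmod 2$, the limit (1.2) equals $I(T+\epsilon)>0$ for all $0<\epsilon<1-T$. We express $I$ through the spectral radius of a compact operator; see (4.4). We do not obtain a closed form.\\

For the lower tail of $h(X_n)$, Zhang gave a polynomial lower bound. We determine the asymptotics whenever $T>0$. Let
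\[
\kappa_0=(2b-1)a,\qquad\kappa_1=2ba+1/2 .
\]

{\bf Theorem 2.} {\em Let $b\geq2$ and $1<c<2b+1$. There are constants $K_0,K_1\in(0,\infty)$ such that, for every $0<x<T$,}
\[
\PP(h(X_n)\leq xn)\sim\frac{K_0}{(1-x/T)^{\kappa_0}}\,n^{-\kappa_0}+\frac{K_1x}{(1-x/T)^{\kappa_1}}\,n^{1-\kappa_1}.
\]

{\bf Remark 2.} The first term comes from being trapped on an edge at the root, and it dominates when $c<2$. The second comes from being trapped on an edge further along the path, and it dominates when $c>2$. For $c=2$, both have order $n^{-(b-1/2)}$. Theorems 1 and 2 imply that, for all $b\geq2$ and $c>1$, $h(X_n)/n$ satisfies a large deviation principle on $[0,1]$. Its rate function is $0$ on $[0,T]$ and is the continuous extension of $I$ on $[T,1]$.\\

For the lower tail of $h(Y_n)$, Zhang proved exponential upper and lower bounds, and he conjectured in his Remark 4 that a rate exists. This is true.\\

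{\bf Theorem 3.} {\em Let $b\geq2$ and $c>1$. For every $0<x<S$, the limit
\[
J(x)=\lim_{n\to\infty}\frac{-1}n\log\PP(h(Y_n)\leq xn)
\]
exists in $(0,\infty)$, and $J$ is convex.}\\

{\bf Remark 3.} Several of our tools have precedents. Transfer operators on edge crossing numbers were used for one-dimensional polymers by Greven and den Hollander (1993). Deducing sharp asymptotics from a renewal equation with a gap is the Ornstein--Zernike method; see Ioffe and Velenik (2008), and Yilmaz (2010) for analytic rate functions in random environments on ${\bf Z}^d$. The role of single edges as traps in Dirichlet environments is known from Tournier (2009), and $\kappa_1$ appears in the speed criterion of Qian and Xiao (2024). Precise slowdown estimates on ${\bf Z}$ are due to Buraczewski and Dyszewski (2018). Lemmas 2.3 and 2.4 are variants of results of Aid\'ekon (2008) and of Collevecchio, Takei, and Uematsu (2020); we prove the forms that we need.

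\section{Preliminaries.}
In Sections 2--4, $X$ and $T$ denote either walk and its speed, unless a model is specified. The letters $C,C_i$ denote positive finite constants that may change from line to line. Let $t_k$ be the hitting time of level $k$.

On a tree, the walk returns to a vertex through the edge by which it left. So the weights at $v$, at the time of a departure from $v$, depend only on the earlier departures from $v$. We may therefore construct the walk from independent {\em stacks}. The stack at $v$ is an infinite random sequence of neighbors of $v$, called {\em letters}, and the $j$-th departure from $v$ follows the $j$-th letter. The stacks at non-root vertices have a common law. Erasing the parent letters from such a stack gives the law of the root stack.

In the linear model, the stack at $v$ is a P\'olya urn with parameters $\alpha(v,y)=a$ for a child $y$ and $\alpha(v,y)=a+1/2$ for the parent $y$. Let $A_v=\sum_y\alpha(v,y)$. The stack begins with a given word, containing $j_y$ letters $y$ for each $y$, with probability
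\[
\frac{\prod_y(\alpha(v,y))_{j_y}}{(A_v)_{\sum_y j_y}},\qquad\mbox{where } (x)_j=\frac{\Gamma(x+j)}{\Gamma(x)}.\tag{2.1}
\]
Equivalently, the letters are i.i.d.\ given a vector $\omega(v,\cdot)$ that has the Dirichlet law with parameters $\alpha(v,\cdot)$.

For $v\neq{\bf 0}$, an {\em excursion} in $\TT_v$ starts at $v$ and follows unused letters until it steps to the parent of $v$. The successive excursions in $\TT_v$ depend only on the stacks in $\TT_v$. The {\em planted walk}, with law $\PP^+$, is obtained by giving the root a parent and a non-root stack, and killing the walk when it steps to that parent. It is a copy of a first excursion. Let $\nu$ be its probability of survival.

A finite path from the root determines at each vertex the {\em word} of its departures. Its probability is the product of the probabilities of these words. The {\em spine} of the path is the geodesic from the root to its endpoint. The next lemma is the usual last-exit description of paths.\\

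{\bf Lemma 2.1.} {\em A family of words of finite total length comes from a path from ${\bf 0}$ to $x$, necessarily unique, if and only if:

(i) on each edge, the number of letters pointing away from the root minus the number pointing toward it is $1$ for spine edges and $0$ for the others;

(ii) each nonempty word at a vertex $v\neq x$ ends with the letter pointing toward $x$.}\\

{\bf Proof.} Necessity is clear. Conversely, follow the letters from the root until none is left at the current vertex. By (i), this happens at $x$, and all letters pointing to $x$ have then been used. Suppose all letters pointing to $v$ have been used, and let $y$ be a neighbor of $v$ farther from $x$. By (ii), the whole word at $y$ has been used. By (i), so have all letters pointing to $y$. Induction on the distance from $x$ finishes the proof. $\Box$\\

{\bf Lemma 2.2.} {\em Suppose that $X$ is transient. Then $\nu>0$. For both $X$ and the planted walk, and $k\geq1$, the number of visited vertices at level $k$ exceeds $j$ with probability at most $(1-\nu)^j$. Its conditional mean, given the stacks below level $k$ (that is, at levels $0,\ldots,k-1$), is at most $1/\nu$.}\\

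{\bf Proof.} By transience, there is a finite word of children of the root such that, with positive probability, one of the excursions called by this word is infinite. The stack of the planted root starts with this word with positive probability, so $\nu>0$. Whenever a new vertex $v$ at level $k$ is visited, the first excursion in $\TT_v$ is infinite with conditional probability $\nu$. In that case no further vertex at level $k$ is visited. This gives both bounds. $\Box$\\

For the rest of this section, we consider the linear model with $\mu>1$. Let $\beta(v)$ be the probability, given $\omega$, that the first excursion in $\TT_v$ is infinite. Since $\beta(v)=0$ exactly when $\beta$ vanishes at all children of $v$, the number $p=\PP(\beta(v)=0)$ satisfies $p=p^b$. As $\nu>0$, we get $\beta(v)>0$ a.s.\\

{\bf Lemma 2.3.} {\em Let $s=\min\{a,1\}/2$, and let $\sigma=\omega(v,y)\beta(y)$ for a child $y$ of $v$. Then $\EE\sigma^{-s}<\infty$. Also,}
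\[
\PP^+(\mbox{the walk reaches level $k$ and is later killed})\leq C_1e^{-C_2k}.\tag{2.2}
\]

{\bf Proof.} Let $\beta_n(v)\downarrow\beta(v)$ be the probability, given $\omega$, that the first excursion in $\TT_v$ reaches level $h(v)+n$. If $v$ has parent $y_0$ and children $y_1,\ldots,y_b$, then
\[
\frac1{\beta_{n+1}(v)}=1+\frac{\omega(v,y_0)}{\sum_{i\geq 1}\omega(v,y_i)\beta_n(y_i)}
\leq1+\prod_{i=1}^2\big(\omega(v,y_i)\beta_n(y_i)\big)^{-1/2}.
\]
By independence and the Cauchy--Schwarz inequality, for every $\delta>0$,
\[
\EE\beta_{n+1}^{-s}\leq1+C\big(\EE\beta_n^{-s/2}\big)^2\leq1+2C\delta^{-s}+2C\,\PP(\beta<\delta)\,\EE\beta_n^{-s}.
\]
Taking $\delta$ small gives $\sup_n\EE\beta_n^{-s}<\infty$. Since $s<a$, it follows that $\EE\sigma^{-s}<\infty$.

For a geodesic $x_0={\bf 0},x_1,\ldots,x_k$, choose a child $y_i\neq x_{i+1}$ of each $x_i$, $i<k$. The variables $\sigma_i=\omega(x_i,y_i)\beta(y_i)$ are i.i.d. The probability that some such geodesic has $\sigma_i<\delta$ for at least $k/2$ indices is at most $(2b)^k\PP(\sigma<\delta)^{k/2}$. This is at most $e^{-k}$ for small $\delta$. To be killed after reaching $x_k$, the walk must pass through every $x_i$, where it leaves forever through $y_i$ with probability $\sigma_i$. So the left side of (2.2) is at most $e^{-k}+(1-\delta)^{k/2}$. $\Box$\\

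A {\em cut time} is a time at which the walk has just crossed an edge that it crosses only once in its whole history. We list the cut times as $\tau_1<\tau_2<\cdots$. They divide the path into {\em pieces} $X[0,\tau_1],X[\tau_1,\tau_2],\ldots$, which we translate to start at the root. A finite path is {\em irreducible} if its last edge is the only edge that it crosses exactly once. For a piece, let $M$ be its maximal level and $R$ its number of vertices.\\

{\bf Lemma 2.4.} {\em There are a.s.\ infinitely many cut times, and the pieces are independent. The first has law $\QQ_0(\gamma)=\nu\PP(\gamma)$ and the others have law $\QQ_1(\gamma)=\PP^+(\gamma)$, for irreducible $\gamma$. Under both laws, $M$ has an exponential tail and $R$ has all moments. Furthermore, (1.1) holds with $T=B/A$, where}
\[
A=\EE(\tau_2-\tau_1)\leq\infty,\qquad B=\EE\big(h(X_{\tau_2})-h(X_{\tau_1})\big)<\infty.
\]

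{\bf Proof.} Consider $X$, or the planted walk on the event of survival. At time $t_k$ the walk begins a first excursion in a new subtree; we call this an attempt at level $k$. Start with $k=1$. If the excursion is finite and its maximal level is $k+d$, make the next attempt at level $k+d+1$. By (2.2), for small $\eta>0$,
\[
\EE\big(e^{\eta(d+1)};\mbox{ the excursion is finite}\big)<1 .
\]
Summing over the number of failed attempts, we see that some attempt gives an infinite excursion, and that its level $k^*$ has an exponential tail. Since $t_{k^*}$ is a cut time, $\tau_1<\infty$ and the first piece has $M\leq k^*$. By Lemma 2.2, $R>j^2+1$ then has exponentially small probability in $j$.

The first piece is $\gamma$ exactly when the walk follows $\gamma$ and the first excursion at its endpoint is infinite. So the first piece has law $\QQ_0$ under $\PP$, and law $\QQ_1$ under $\PP^+(\cdot\,|\,\mbox{survival})$. In particular, both are probability laws. In the same way, the first $j+1$ pieces of $X$ are $\gamma_0,\ldots,\gamma_j$ with probability $\PP(\gamma_0)\PP^+(\gamma_1)\cdots\PP^+(\gamma_j)\nu$. This proves the independence. Finally, if $M_j$ is the maximal level of the piece starting at $\tau_j$, then
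\[
h(X_{\tau_j})\leq h(X_n)\leq h(X_{\tau_j})+M_j\quad\mbox{for }\tau_j\leq n\leq\tau_{j+1}.\tag{2.3}
\]
So (1.1) follows from the strong law. $\Box$\\

When $\mu\leq1$, we define $T=0$. Then (1.1) is a consequence of Theorem 1 and the Borel--Cantelli lemma, and it is not used in the proof.

\section{A transfer operator for $h(X_n)$.}
This section applies to both models and does not use transience. Fix $0<z<1$. Let $\varphi_j\in(0,1]$ be the expectation of $z$ raised to the total length of the first $j$ excursions in a subtree, where $z^\infty=0$. For a word $\mathsf w$ at a vertex, let $p(\mathsf w)$ be its probability, $|\mathsf w|$ its length, and $\mathsf w(y)$ its number of letters $y$. For $i,j\geq0$, define at a non-root vertex
\[
K(i,j)=\sum_y\sum_{\mathsf w}p(\mathsf w)\,z^{|\mathsf w|}\prod_{y'\neq y}\varphi_{\mathsf w(y')}.
\]
Here $y$ and $y'$ run over the children, and $\mathsf w$ runs over the words that end with $y$ and contain $j+1$ letters $y$ and $i$ parent letters. Define $U(j)$ by the same formula at the root, where there are no parent letters. Define
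\[
U^*(i)=\sum_{\mathsf w}p(\mathsf w)\,z^{|\mathsf w|}\prod_{y'}\varphi_{\mathsf w(y')},
\]
where the sum is over all words at a non-root vertex with $i$ parent letters.

For fixed $y$ and $j$, at most one word in the sum for $K(i,j)$ is a prefix of the stack. Also, a stack has only one prefix of each length. Hence
\[
0<K(i,j)\leq bz^{i+j+1},\qquad0<U(j)\leq bz^{j+1},\qquad0<U^*(i)\leq\frac{z^i}{1-z}.\tag{3.1}
\]
Thus $K$ is a Hilbert--Schmidt operator on $\ell^2$, and $U,U^*\in\ell^2$. Let $r(z)$ be the spectral radius of $K$.

Classify the paths that end at level $k\geq1$ by the numbers $j_1,\ldots,j_k$ of steps toward the root along their spine edges. By Lemma 2.1,
\[
\sum_n\PP(h(X_n)=k)z^n=\sum_{j_1,\ldots,j_k}U(j_1)K(j_1,j_2)\cdots K(j_{k-1},j_k)U^*(j_k).\tag{3.2}
\]
Similarly, if $t(x)$ is the hitting time of $x$, taken to be infinite if the walk is killed first, then
\[
u_k(z):=\sum_{h(x)=k}\EE^+z^{t(x)}=K^k(0,0).\tag{3.3}
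\]

We now split these sums at the indices with $j_l=0$. A subscript $\circ$ denotes restriction to the indices $\geq1$. Thus $K_{0\circ}$ is a row, $K_{\circ0}$ is a column, and $K_{\circ\circ}$ is an operator. With $H=\sum_{m\geq0}w^mK_{\circ\circ}^m$, put
\begin{align*}
F&=wK(0,0)+w^2K_{0\circ}HK_{\circ0},&G_1&=wU(0)+w^2U_\circ HK_{\circ0},\\
G_0&=\textstyle\sum_n\PP(X_n={\bf 0})z^n+wU_\circ HU^*_\circ,&G_2&=U^*(0)+wK_{0\circ}HU^*_\circ .
\end{align*}
These are power series in $(z,w)$ with nonnegative coefficients. By (3.2) and (3.3),
\[
\sum_nz^n\,\EE w^{h(X_n)}=G_0+\frac{G_1G_2}{1-F},\qquad\sum_{k\geq0}u_k(z)w^k=\frac1{1-F}.\tag{3.4}
\]
Write $F=\sum f(n,k)z^nw^k$. Then $f(n,k)$ is the $\PP^+$-probability of the irreducible paths of length $n$ that end at level $k$. So $f(n,k)=0$ unless $n\geq k\geq1$, while $f(1,1)>0$ and $f(3,1)>0$.\\

{\bf Lemma 3.1.} {\em For each $0<z<1$, we have $F(z,1/r(z))=1$. The series $F,G_0,G_1,G_2$ converge at a point $(z',w')$ with $z'>z$ and $w'>1/r(z)$.}\\

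{\bf Proof.} We use the Krein--Rutman theorem: a compact operator on $\ell^2$ with nonnegative entries and positive spectral radius has nonnegative left and right eigenvectors for that radius. It applies to $K$ and to $K_{\circ\circ}$, whose spectral radii $r$ and $r_\circ$ are positive because their diagonal entries are. By (3.1), the eigenvectors are strictly positive.

Let $\phi$ be a right eigenvector of $K_{\circ\circ}$ for $r_\circ$, extended by $\phi(0)=0$. Then $K\phi\geq r_\circ\phi$, with strict inequality at the index $0$. Pairing with a left eigenvector of $K$ for $r$ gives $r>r_\circ$.

Now let $K\chi=r\chi$ with $\chi(0)=1$. Then $\chi_\circ=(r-K_{\circ\circ})^{-1}K_{\circ0}$ and $r=K(0,0)+K_{0\circ}\chi_\circ$. This says that $F(z,1/r)=1$.

The four series converge at $(z,w_1)$ whenever $1/r<w_1<1/r_\circ$. They also converge at $(z_2,w_2)$ if $z<z_2<1$ and $w_2>0$ is small. By H\"older's inequality, they converge at $(z^{1-\epsilon}z_2^\epsilon,w_1^{1-\epsilon}w_2^\epsilon)$. It remains to take $\epsilon$ small. $\Box$\\

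For $\lambda>0$, let $\Lambda(\lambda)=-\log r(e^{-\lambda})$.\\

{\bf Lemma 3.2.} {\em The function $\Lambda$ is real-analytic, with $\Lambda'>1$ and $\Lambda''<0$. As $\lambda\to\infty$, we have $\Lambda(\lambda)-\lambda\to\log((b+c)/b)$ and $\Lambda'(\lambda)\to1$. Moreover,}
\[
\Lambda(\lambda)=\lim_{k\to\infty}\frac{-1}k\log u_k(e^{-\lambda})=\lim_{k\to\infty}\frac{-1}k\log\EE e^{-\lambda t_k}.\tag{3.5}
\]

{\bf Proof.} By Lemma 3.1, $\Lambda$ is the solution of $F(e^{-\lambda},e^\Lambda)=1$, and it is analytic by the implicit function theorem. Write $\langle\cdot\rangle$ for the mean under the probability weights $f(n,k)e^{-\lambda n+\Lambda k}$. Differentiating twice gives
\[
\Lambda'=\frac{\langle n\rangle}{\langle k\rangle}>1,\qquad\Lambda''=-\frac{\langle(n-\Lambda'k)^2\rangle}{\langle k\rangle}<0.
\]
The inequalities are strict because $f(1,1)$ and $f(3,1)$ are positive.

As $z\to0$, the operator $K/z$ converges in norm, by (3.1), to the matrix whose only nonzero entry is $b/(b+c)$ at $(0,0)$. This gives the limit of $\Lambda(\lambda)-\lambda$. The limit of $\Lambda'$ follows by concavity.

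The sequence $u_k(z)$ is supermultiplicative. By (3.4) and Lemma 3.1, its generating function has radius of convergence $1/r(z)$. Hence
\[
r(z)=\lim_ku_k(z)^{1/k}=\sup_ku_k(z)^{1/k}.\tag{3.6}
\]
The hitting times of the vertices at level $k$ are distinct and at least $t_k$. Therefore
\[
zu_{k-1}(z)\leq\sum_{h(x)=k}\EE z^{t(x)}\leq\frac{\EE z^{t_k}}{1-z}.
\]
On the other hand, $\EE z^{t_k}$ is at most the left side of (3.2), which is at most $r(z)^{k+o(k)}$. This proves (3.5). $\Box$

\section{Proof of Theorem 1.}
We first identify the behavior of $\Lambda$ at $0$. We use the convention $1/0=\infty$.\\

{\bf Lemma 4.1.} {\em We have $\Lambda'(0+)=1/T$. Also, $\Lambda(0+)=0$, except in the linear model with $\mu<1$, where $\Lambda(0+)=-\log\mu$.}\\

{\bf Proof.} Let $u_k=u_k(1-)$. This is the mean number of vertices at level $k$ visited by the planted walk, so $u_k\geq\nu$. By (3.6) and supermultiplicativity,
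\[
e^{-\Lambda(0+)}=\sup_ku_k^{1/k}=\lim_ku_k^{1/k}.\tag{4.1}
\]

{\em Case 1: the once-reinforced model, or the linear model with $\mu>1$.} Lemma 2.2 gives $0<\nu\leq u_k\leq1/\nu$, so $\Lambda(0+)=0$. Since $t_k/k\to1/T$ a.s., (3.5) gives $\Lambda(\lambda)\leq\lambda/T$.

For the opposite bound, fix $0<\rho<1/T$ and an integer $L$. Run a walk from $v$ with the stacks in $\TT_v$, after erasing the parent letters at $v$. This walk is a copy of $X$. Call $v$ {\em fast} if it reaches level $h(v)+L$ within $\rho L$ steps. The probability of this event is $p_L=\PP(t_L\leq\rho L)$, which tends to $0$.

If $t_{(j+1)L}-t_{jL}\leq\rho L$, then some visited vertex at level $jL$ is fast. Whether $v$ is fast is independent of the stacks outside $\TT_v$. Those stacks determine both the path up to $t_{jL}$ and whether $v$ is visited. By Lemma 2.2,
\[
\PP\big(t_{(j+1)L}-t_{jL}\leq\rho L\ \big|\ X[0,t_{jL}]\big)\leq q:=p_L/\nu .
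\]
For large $L$ we have $q<1$, and (3.5) yields
\[
\Lambda(\lambda)\geq-L^{-1}\log\big(q+(1-q)e^{-\lambda\rho L}\big).
\]
So $\Lambda'(0+)\geq(1-q)\rho$. Let $L\to\infty$, and then let $\rho\uparrow1/T$.

{\em Case 2: the linear model with $\mu\leq1$.} Fix a ray $x_0={\bf 0},x_1,\ldots$ in the planted tree, and let $x_{-1}$ be the added parent. Put $V_0=0$ and
\[
V_k=\sum_{i=0}^{k-1}\log\frac{\omega(x_i,x_{i-1})}{\omega(x_i,x_{i+1})}.
\]
The increments are i.i.d.\ copies of $\log(\Gamma_0/\Gamma_1)$, where $\Gamma_0$ and $\Gamma_1$ are independent gamma variables with parameters $a+1/2$ and $a$. Thus $\EE e^{-V_1/4}=\mu/b$. Let $\widetilde\PP$ be the law obtained by tilting each increment with this exponential. Under $\widetilde\PP$ both parameters equal $a+1/4$, so $V$ is a symmetric random walk with integrable increments.

Erasing the steps off the ray gives a birth-death chain. Given $\omega$, this chain hits $x_k$ before $x_{-1}$ with probability $1/\sum_{i=0}^ke^{V_i}$. Hence
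\[
u_k\leq\mu^k\,\widetilde\EE\,\frac{e^{V_k/4}}{\sum_{i=0}^ke^{V_i}}\leq\mu^k\,\widetilde\EE e^{-|V_k|/4}.\tag{4.2}
\]
The right side tends to $0$, so $\nu=0$. All excursions off the ray are then finite, and the first inequality in (4.2) is an equality. Since $\max_{i\leq k}|V_i|=o(k)$ a.s.\ under $\widetilde\PP$, we obtain $u_k=\mu^ke^{o(k)}$. By (4.1), $\Lambda(0+)=-\log\mu$.

Let $g_k$ be the expectation, given $\omega$, of $z$ raised to the hitting time of $x_k$ by the chain, on the event that $x_k$ is hit before $x_{-1}$. Then $g_k\leq e^{-V_k}$, and so
\[
u_k(z)\leq b^k\EE g_k=\mu^k\,\widetilde\EE\big(e^{V_k/4}g_k\big)\leq\mu^k\,\widetilde\EE g_k^{3/4}\leq\mu^k\big(\widetilde\EE g_k\big)^{3/4}.\tag{4.3}
\]
Let $\zeta_L$ be the time that the chain reflected at $x_0$ takes to reach $x_L$. Cut the ray into blocks of length $L$, and count in each block only the steps made inside it before its far end is reached. This gives $\widetilde\EE g_{jL}\leq(\widetilde\EE z^{\zeta_L})^j$. Given $\omega$, the mean of $\zeta_L$ is $L+2\sum_{1\leq i<j\leq L}e^{V_j-V_i}$. So $\widetilde\EE\zeta_L\geq L^2$ by Jensen's inequality. By (3.5) and (4.3),
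\[
\Lambda(\lambda)-\Lambda(0+)\geq-\frac3{4L}\log\widetilde\EE e^{-\lambda\zeta_L}.
\]
Therefore $\Lambda'(0+)\geq3L/4$ for every $L$. $\Box$\\

{\bf Proof of Theorem 1.} Let $\psi:(\Lambda(0+),\infty)\to(0,\infty)$ be the inverse of $\Lambda$. By Lemmas 3.2 and 4.1, $\psi$ is analytic, $\psi''>0$, and $\psi'$ is a bijection onto $(T,1)$. For $T<x<1$, let $\theta=\theta(x)>0$ solve $\psi'(\theta)=x$, and put
\[
I(x)=x\theta-\psi(\theta)=\sup_{\lambda>0}\{x\Lambda(\lambda)-\lambda\}.\tag{4.4}
\]
Then $I$ is analytic, $I'=\theta$, and $I''=1/\psi''(\theta)>0$. The same lemmas give
\[
I(T+)=T\Lambda(0+)=0,\qquad I'(T+)=\Lambda(0+),\qquad I(1-)=\log\frac{b+c}b .
\]
In particular, $I>0$ on $(T,1)$.

Fix $\theta$, and consider $F(z,e^{\theta+it})$ for complex $|z|\leq e^{-\psi(\theta)}$ and real $|t|\leq\pi/2$. It can equal $1$ only if $|z|=e^{-\psi(\theta)}$ and all its nonzero terms are positive. In particular, $ze^{it}$ and $z^3e^{it}$ must be positive. This forces $t=0$ and $z=e^{-\psi(\theta)}$, and this zero of $1-F$ is simple.

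By Lemma 3.1, the series $F,G_0,G_1,G_2$ are analytic on a larger polydisc. So for small $|t|$ the zero moves analytically to $e^{-\psi(\theta+it)}$, and no other zero is near the closed disc. Apply Cauchy's formula to (3.4). There are $t_0,\delta>0$ such that
\[
\EE e^{(\theta+it)h(X_n)}={\bf 1}_{\{|t|\leq t_0\}}\,\Psi(\theta+it)\,e^{n\psi(\theta+it)}+O\big(e^{n(\psi(\theta)-\delta)}\big)\tag{4.5}
\]
for $|t|\leq\pi/2$. Here $\Psi(\theta)$ is the value of $G_1G_2/(z\,\partial_zF)$ at $(e^{-\psi(\theta)},e^\theta)$; it is analytic, and it is positive for real $\theta$. By compactness, (4.5) is uniform for $\theta$ in compact subsets of $(\Lambda(0+),\infty)$. After decreasing $t_0$, we also have ${\rm Re}\,\psi(\theta+it)\leq\psi(\theta)-C t^2$ for $|t|\leq t_0$.

Now let $k\equiv n\pmod2$ and $\theta=\theta(k/n)$. Since $h(X_n)-k$ is even and $\theta>0$, Fourier inversion gives
\[
\PP(h(X_n)\geq k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\EE e^{(\theta+it)h(X_n)}\,\frac{e^{-k(\theta+it)}}{1-e^{-2(\theta+it)}}\,dt .
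\]
Insert (4.5) and substitute $t=s/\sqrt n$. The term linear in $s$ vanishes because $n\psi'(\theta)=k$. Dominated convergence proves the theorem, with
\[
\Phi(x)=\frac{2\Psi(\theta(x))}{\big(1-e^{-2\theta(x)}\big)\sqrt{2\pi\psi''(\theta(x))}}.\qquad\Box
\]

\section{Proof of Theorem 2.}
In this section we consider the linear model with $\mu>1$. This includes all $c<2b+1$. Indeed, $\mu=ba\,g(a)$, where
\[
g(a)=\frac{\Gamma(a+1/4)^2}{\Gamma(a+1)\Gamma(a+1/2)}.
\]
Since $\Gamma'/\Gamma$ is increasing and concave, $g$ decreases and $a\,g(a)$ increases. If $c<2b+1$, then $a>1/(4b)$, and so $\mu\geq g(1/8)/4=1.03\ldots$.

Let $(\QQ,\kappa)$ denote either $(\QQ_0,\kappa_0)$ or $(\QQ_1,\kappa_1)$. Let $N_e$ be the number of crossings of the edge $e$ by the piece, in both directions. Let ${\cal D}_t$ be the event that two distinct edges have $N_e\geq t$. We first show that two traps cost more than one.\\

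{\bf Lemma 5.1.} {\em There is $\delta>0$ such that $\EE_\QQ(R;{\cal D}_t)\leq Ct^{-\kappa-\delta}$ for all $t>0$.}\\

{\bf Proof.} Since $R$ has all moments, it suffices by H\"older's inequality to find $\epsilon,\delta>0$ such that $\QQ({\cal D}_t,\,R\leq t^\epsilon)\leq Ct^{-\kappa-\delta}$ for large $t$. We realize the piece as the first piece of $X$ or of the surviving planted walk. The conditioning on survival costs at most a factor $1/\nu$.

Let $\kappa'=\kappa+(b-1)a$, and choose $\eta,\theta\in(0,1)$ with $\theta(1-\eta)\kappa'>\kappa$. A {\em cluster} is a connected component of the edges with $N_e>t^\eta$. Each vertex of a cluster is left more than $n_0=\lfloor t^\eta/4\rfloor$ times during the piece.

{\em Step 1: clusters have bounded size.} Let $W$ be a fixed connected set of $L$ vertices, and let $v$ be its vertex nearest to the root. The vertices of $W$ have $(b-1)L+1$ children outside $W$. So at least $L/2$ vertices $u\in W$ have a child $y_u\notin W$.

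If $W$ lies in a cluster, then for each such $u$, the excursions in $\TT_{y_u}$ called by the first $n_0$ letters at $u$ are all finite. These events are independent, and they depend only on the stacks in $\TT_v$. By Lemma 2.3, each has probability $\EE(1-\sigma)^{n_0}\leq Cn_0^{-s}$.

The event that $v$ is the $j$-th distinct vertex visited is independent of the stacks in $\TT_v$. Sum over $v$, over $j\leq t$, and over the finitely many shapes of $W$. The probability that $R\leq t$ and some cluster has at least $L$ vertices is then at most $C(L)\,t^{1-\eta sL/2}$. Fix $L$ so that this is $O(t^{-\kappa-1})$.

{\em Step 2: the cost of a stack.} Let $n_y(m)$ be the number of letters $y$ among the first $m$ letters at $u$, and define
\[
Z_u=\sup_{m\geq1}\prod_y\Big(\frac m{1+n_y(m)}\Big)^{\alpha(u,y)}.
\]
We claim that $\EE Z_u^\theta<\infty$. Given $\omega$, the gaps $\xi_1,\xi_2,\ldots$ between letters $y$ are i.i.d.\ geometric variables with mean $1/\omega(u,y)$, and
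\[
\sup_m\frac{m\,\omega(u,y)}{1+n_y(m)}\leq\sup_j\frac1j\sum_{i\leq j}\omega(u,y)\xi_i .
\]
By Doob's inequality for reverse martingales, every conditional moment of the right side is bounded uniformly in $\omega$. Also, $\EE\prod_y\omega(u,y)^{-\theta\alpha(u,y)}<\infty$ because $\theta<1$. This proves the claim.

The identity of the first $j$ distinct vertices visited depends only on the stacks at the first $j-1$ of them. By successive conditioning, Markov's inequality, and a union bound, for $x>0$,
\[
\mbox{Prob}\Big(\prod_{u\in W}Z_u\geq x\mbox{ for some set $W$ of at most $2L$ of the first $t^\epsilon$ vertices visited}\Big)\leq Ct^{2L\epsilon}x^{-\theta}.\tag{5.1}
\]

{\em Step 3: the cost of two traps.} Suppose that ${\cal D}_t$ occurs and that all clusters have fewer than $L$ vertices. Take two edges with $N_e\geq t$, and let $W$ be the vertex set of the one or two clusters containing them. For $u\in W$, put $N(u)=\max_yN_{[u,y]}$. The piece leaves $u$ at least $N(u)/4$ times. Taking $m$ to be this number of departures, we get
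\[
Z_u\geq C^{-1}\prod_y\Big(\frac{N(u)}{\max\{N_{[u,y]},t^\eta\}}\Big)^{\alpha(u,y)}.
\]
Consequently,
\[
\log\prod_{u\in W}Z_u\geq-C+\int_{t^\eta}^t\ \sum_{u\in W}\sum_y\alpha(u,y)\,{\bf 1}_{\{N_{[u,y]}\leq x<N(u)\}}\,\frac{dx}x .\tag{5.2}
\]
For fixed $x$, consider the components formed by the edges in $W$ with $N_e>x$. The double sum in (5.2) is the total parameter of the directed edges that leave these components. A component with $j\geq2$ vertices contributes $((b-1)j+1)a$ from children. It contributes a further $a+1/2$ from a parent, unless $\QQ=\QQ_0$ and it contains the root. In every case, it contributes at least $\kappa+(j-2)(b-1)a$.

For $x<t$, there is either a component with $j\geq3$ or there are two components. Since $2\kappa\geq\kappa'$, the double sum is at least $\kappa'$. Thus $\prod_{u\in W}Z_u\geq C^{-1}t^{(1-\eta)\kappa'}$. The lemma follows from Step 1 and (5.1), with $\epsilon$ small. $\Box$\\

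Let $\tau=\sum_eN_e$ be the length of the piece.\\

{\bf Lemma 5.2.} {\em For $i=0,1$, there is $D_i\in(0,\infty)$ such that $\QQ_i(\tau>t)\sim D_it^{-\kappa_i}$.}\\

{\bf Proof.} We first estimate the mean number of edges with $N_e>t$. Consider an irreducible path with a marked edge $e=[x,y]$, where $y$ is a child of $x$ and $N_e\geq2$. Let $n$ be its number of steps from $x$ to $y$. Delete the letters $y$ from the word at $x$ and the letters $x$ from the word at $y$. The {\em skeleton} $\xi$ consists of the resulting family of words, the edge $e$, and the endpoint of the path. Let $i$ and $j$ be the lengths of the reduced words at $x$ and $y$. Lemma 2.1 describes all marked paths with a given skeleton.

If $e$ is off the spine, then $i\geq1$, $n\geq1$ and $N_e=2n$. We insert $n$ letters at $x$, none of them last, and $n$ letters at $y$, one of them last. By (2.1), the total probability of these paths is a constant depending on $\xi$ times
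\[
\binom{n+i-1}n\binom{n+j-1}j\frac{(a)_n\,(a+1/2)_n}{(A_x)_{n+i}\,(A_y)_{n+j}} .
\]
If $e$ is on the spine, then $j\geq1$, $n\geq2$ and $N_e=2n-1$. We insert $n$ letters at $x$, one of them last, and $n-1$ letters at $y$, none of them last. The corresponding expression is
\[
\binom{n+i-1}i\binom{n+j-2}{n-1}\frac{(a)_n\,(a+1/2)_{n-1}}{(A_x)_{n+i}\,(A_y)_{n+j-1}} .
\]
Recall that $\Gamma(m+\alpha)/\Gamma(m)\sim m^\alpha$ as $m\to\infty$. In both cases, the total $\QQ$-probability therefore has the form
\[
P(\xi,n)=(1+o(1))\,q(\xi)\,n^{2a-1/2}(n+i)^{-A_x}(n+j)^{-A_y},\tag{5.3}
\]
where $q(\xi)>0$. The factor $1+o(1)$ tends to $1$ as $n\to\infty$ uniformly in $\xi$, and it is bounded above and below.

Put $\kappa(\xi)=A_x+A_y-2a-1/2$. This equals $\kappa_0$ if $\QQ=\QQ_0$ and $x={\bf 0}$, and it equals $\kappa_1$ otherwise. By (5.3),
\[
P(\xi,n)\leq Cq(\xi)n^{-\kappa(\xi)-1},\tag{5.4}
\]
and the reverse inequality holds, with another constant, when $n>i+j$.

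Let $\Xi_m$ be the set of skeletons with $2^m\leq i+j<2^{m+1}$. A path with such a skeleton crosses some edge adjacent to $e$ at least $2^m/(2b)$ times. Sum the lower bound for $P(\xi,n)$ over $n\geq2^{m+1}$ and apply Lemma 5.1. This gives
\[
\sum_{\xi\in\Xi_m}q(\xi)\,2^{-m\kappa(\xi)}\leq C2^{-m(\kappa+\delta)}.\tag{5.5}
\]
So the sum $q$ of $q(\xi)$ over the skeletons with $\kappa(\xi)=\kappa$ is finite and positive. By (5.3), (5.4) and dominated convergence, these skeletons contribute $(1+o(1))Dt^{-\kappa}$ to the mean number of edges with $N_e>t$, where $D=2^\kappa q/\kappa$.

Other skeletons occur only for $\QQ_0$, and they have $\kappa(\xi)=\kappa_1>\kappa_0$. Those with $i+j>t$ contribute $O(t^{-\kappa_0-\delta})$ by Lemma 5.1. By (5.4) and (5.5), the rest contribute at most
\[
Ct^{-\kappa_1}\sum_{2^m\leq t}2^{m(\kappa_1-\kappa_0-\delta)}=o(t^{-\kappa_0}).
\]
Hence $\EE_\QQ\#\{e:N_e>t\}\sim Dt^{-\kappa}$. This mean differs from $\QQ(\max_eN_e>t)$ by at most $\EE_\QQ(R;{\cal D}_t)$. So
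\[
\QQ(\max_eN_e>t)\sim Dt^{-\kappa}.
\]

Finally, $\tau\geq\max_eN_e$. Conversely, fix $0<\epsilon<1$. If $\tau>t$, $\max_eN_e\leq(1-\epsilon)t$ and $R\leq t^\eta$, then two edges have $N_e\geq\epsilon t^{1-\eta}$. For small $\eta>0$, this event and $\{R>t^\eta\}$ both have probability $o(t^{-\kappa})$. Letting $\epsilon\downarrow0$ finishes the proof. $\Box$\\

By Lemmas 2.4 and 5.2, a transient walk has $T>0$ exactly when $\kappa_1>1$, that is, when $c<2b+1$. This agrees with Qian and Xiao (2024).\\

{\bf Proof of Theorem 2.} We use the following theorem of Nagaev (1982). If $\xi_1,\xi_2,\ldots$ are i.i.d.\ and nonnegative, with $\PP(\xi_1>t)\sim Dt^{-\kappa}$ for some $\kappa>1$, then for each $\gamma>0$,
\[
\PP\Big(\sum_{i\leq m}(\xi_i-\EE\xi_i)>t\Big)\sim mDt^{-\kappa}\quad\mbox{as $m\to\infty$, uniformly for }t\geq\gamma m.\tag{5.6}
\]

Fix $0<y<T$. Put $m=\lfloor yn/B\rfloor$, $\Sigma=\tau_{m+1}-\tau_1-mA$, and $t=n-mA\sim n(1-y/T)$. The variables $\tau_1$ and $\Sigma$ are independent. For $0<\epsilon<1$,
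\begin{align*}
\PP(\tau_1+\Sigma>t)&\leq\PP(\tau_1>(1-\epsilon)t)+\PP(\Sigma>(1-\epsilon)t)+\PP(\tau_1>\epsilon t)\PP(\Sigma>\epsilon t),\\
\PP(\tau_1+\Sigma>t)&\geq\PP(\tau_1>(1+\epsilon)t)\,\PP(|\Sigma|\leq\epsilon t)+\PP(\Sigma>t).
\end{align*}
By Lemma 5.2, (5.6), and the law of large numbers,
\[
\PP(\tau_{m+1}>n)\sim D_0\big(n(1-y/T)\big)^{-\kappa_0}+\frac{D_1yn}B\big(n(1-y/T)\big)^{-\kappa_1}.\tag{5.7}
\]

By Lemma 2.4, the heights and the maximal levels of the pieces have exponential tails. So for each $\epsilon>0$, outside an event of exponentially small probability, $|h(X_{\tau_{m+1}})-yn|\leq\epsilon n$ and each of the first $m+1$ pieces has $M\leq\epsilon n$. By (2.3),
\begin{align*}
\PP(h(X_n)\leq xn)&\geq\PP(\tau_{m+1}>n)-C_1e^{-C_2n}\quad\mbox{if }y<x,\\
\PP(h(X_n)\leq xn)&\leq\PP(\tau_{m+1}>n)+C_1e^{-C_2n}\quad\mbox{if }y>x.
\end{align*}
Letting $y\to x$ in (5.7) proves the theorem, with $K_0=D_0$ and $K_1=D_1/B$. $\Box$

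\section{Proof of Theorem 3.}
We now consider the once-reinforced walk. Each possible step has conditional probability at least $1/((b+1)c)$. The difficulty is that the root has smaller degree than the other vertices, so the walk may gain an exponential factor by staying near it. We separate this part of the path from the rest.

Let $B(n,k)$ be the probability that, at time $n$, the planted walk is alive and visits a vertex at level $k$ for the first time. We set $B(0,0)=1$. Concatenating paths gives
\[
B(n+n',k+k')\geq B(n,k)B(n',k').\tag{6.1}
\]
For a finite subtree $W$ containing the root, let $d_W(u)$ and $d(u)$ be the degrees of $u$ in $W$ and in $\TT$. For neighbors $u,v\in W$, let
\[
Q_W(u,v)=\frac c{c\,d_W(u)+d(u)-d_W(u)}.
\]
Let $\rho_W$ be the spectral radius of this substochastic matrix, and let $\rho=\sup_W\rho_W\in(0,1]$. If $W$ has an edge, the Perron--Frobenius theorem shows that the row sums of $Q_W^m$ are comparable to $\rho_W^m$. Define
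\[
D_n(x)=\max\{\rho^mB(n-m,k):0\leq m\leq n,\ k\leq xn\}\in[\rho^n,1].
\]
By (6.1), $D_{n+n'}(x)\geq D_n(x)D_{n'}(x)$ and $D_{2n}((x+x')/2)\geq D_n(x)D_n(x')$. Therefore
\[
J(x)=\lim_n\frac{-1}n\log D_n(x)
\]
exists, and $D_n(x)\leq e^{-nJ(x)}$. The function $J$ is bounded, nonincreasing and midpoint convex on $(0,\infty)$. Hence it is convex and continuous. We show that it is the required rate.

{\em Lower bound.} Fix $W$ with at least one edge, and fix $0<x'<x$. Let $(m,k)$ attain the maximum in $D_{n'}(x')$, where $n'=n-3|W|$. Let the walk make a fixed tour of $W$, stay in $W$ for $m$ more steps, and then move to a vertex outside $W$ in at most $|W|$ steps. From this new vertex, let it follow a path counted by $B(n'-m,k)$. At most $3|W|$ steps remain before time $n$, so $h(Y_n)\leq k+4|W|$. For large $n$,
\[
\PP(h(Y_n)\leq xn)\geq C(W)(\rho_W/\rho)^nD_{n'}(x').
\]
Let $n\to\infty$, then $\rho_W\uparrow\rho$ and $x'\uparrow x$. This gives
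\[
\limsup_n\frac{-1}n\log\PP(h(Y_n)\leq xn)\leq J(x).\tag{6.2}
\]

{\em Upper bound.} Let $\delta<1/(6b)$ be the reciprocal of an integer. Take a path of length $n$ that ends at a level at most $xn$, and let $N_e$ be its crossing numbers. For some $1\leq j\leq1/\delta$, the edges with $\delta^{j+1}n\leq N_e<\delta^jn$ carry at most $\delta n$ steps in total. Let $W$ be the component of the root formed by the edges with $N_e\geq\delta^jn$. Then $|W|\leq2\delta^{-j}$, so $W$ belongs to a finite family that does not depend on $n$. The at most $b|W|$ edges leaving $W$ carry at most
\[
\delta n+b|W|\delta^{j+1}n\leq3b\delta n
\]
steps. We call these the boundary steps.

Remove the boundary steps. What remains is a path $\gamma_W$ in $W$ and, for each vertex $y\notin W$ adjacent to $W$, a path $\gamma_y$ in $\TT_y$ starting at $y$. The original path is determined by these paths together with the times and edges of the boundary steps. The number of choices for the latter is at most
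\[
\sum_{l\leq3b\delta n}\binom nlb^l\leq e^{\epsilon(\delta)n},\qquad\mbox{where }\epsilon(\delta)\to0\mbox{ as }\delta\to0.
\]

We bound the probability of each boundary step by $1$. A step in $W$ along an already used edge has probability at most the corresponding entry of $Q_{W'}$, where $W'$ is the part of $W$ visited so far. The set $W'$ changes fewer than $|W|$ times. So the total weight of the paths $\gamma_W$ of length $m$ is at most $n^C\rho^m$, where $C$ depends on $\delta$.

The edge from $y$ to its parent has weight $c$ whenever the walk is in $\TT_y$. Hence the steps of $\gamma_y$ have total weight $\PP^+(\gamma_y)$. Since $b\geq2$, a path of length at most $n$ can be extended to a new vertex by at most $C\log n$ steps away from the root. This costs a factor of at most $n^C$. So the total weight of the paths $\gamma_y$ with length $n_y$ and final relative level $k_y$ is at most
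\[
n^C\max_{0\leq l\leq C\log n}B(n_y+l,k_y+l).
\]

We have $m+\sum_yn_y\geq(1-3b\delta)n$. Also $\sum_yk_y\leq xn$, since $k_y=0$ unless the path ends in $\TT_y$. There are polynomially many choices of $m$, the $n_y$ and the $k_y$. Combining the factors by (6.1), we obtain for large $n$
\[
\PP(h(Y_n)\leq xn)\leq n^Ce^{\epsilon(\delta)n}\sup_{n'\geq(1-3b\delta)n}D_{n'}\Big(\frac x{1-4b\delta}\Big).
\]
Now use $D_{n'}\leq e^{-n'J}$, let $n\to\infty$, and then let $\delta\to0$. By the continuity of $J$,
\[
\liminf_n\frac{-1}n\log\PP(h(Y_n)\leq xn)\geq J(x).\tag{6.3}
\]
By (6.2) and (6.3), the limit exists and equals $J(x)$. Theorem 3 of Zhang (2014) states that the left side of (6.3) is positive for $0<x<S$. This completes the proof. $\Box$

\begin{center}
{\bf References}
\end{center}
\noindent
1. Aid\'ekon, E. (2008). Transient random walks in random environment on a Galton--Watson tree. {\em Probab. Theory Related Fields} {\bf 142}, 525--559.\\
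2. Aid\'ekon, E. (2010). Large deviations for transient random walks in random environment on a Galton--Watson tree. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 159--189.\\
3. Buraczewski, D. and Dyszewski, P. (2018). Precise large deviations for random walk in random environment. {\em Electron. J. Probab.} {\bf 23}; arXiv:1710.01075.\\
4. Collevecchio, A. (2006). Limit theorems for reinforced random walks on certain trees. {\em Probab. Theory Related Fields} {\bf 136}, 81--101.\\
5. Collevecchio, A., Takei, M., and Uematsu, Y. (2020). Functional central limit theorem for random walks in random environment defined on regular trees. {\em Stochastic Process. Appl.} {\bf 130}; arXiv:1910.09128.\\
6. Durrett, R., Kesten, H., and Limic, V. (2002). Once edge-reinforced random walk on a tree. {\em Probab. Theory Related Fields} {\bf 122}, 567--592.\\
7. Greven, A. and den Hollander, F. (1993). A variational characterization of the speed of a one-dimensional self-repellent random walk. {\em Ann. Appl. Probab.} {\bf 3}, 1067--1099.\\
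8. Ioffe, D. and Velenik, Y. (2008). Ballistic phase of self-interacting random walks. In {\em Analysis and Stochastics of Growth Processes and Interface Models}, Oxford Univ. Press; arXiv:0710.3095.\\
9. Lyons, R. and Pemantle, R. (1992). Random walk in a random environment and first-passage percolation on trees. {\em Ann. Probab.} {\bf 20}, 125--136.\\
10. Nagaev, S. V. (1982). On the asymptotic behavior of one-sided large deviation probabilities. {\em Theory Probab. Appl.} {\bf 26}, 362--366.\\
11. Pemantle, R. (1988). Phase transition in reinforced random walk and RWRE on trees. {\em Ann. Probab.} {\bf 16}, 1229--1241.\\
12. Qian, D. and Xiao, Y. (2024). Speed of random walks in Dirichlet environment on a Galton--Watson tree. arXiv:2405.11845.\\
13. Tournier, L. (2009). Integrability of exit times and ballisticity for random walks in Dirichlet environment. {\em Electron. J. Probab.} {\bf 14}, 431--451.\\
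14. Yilmaz, A. (2010). Averaged large deviations for random walk in a random environment. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}; arXiv:0809.3467.\\
15. Zhang, Y. (2014). Large deviations in the reinforced random walk model on trees. {\em Probab. Theory Related Fields} {\bf 160}, 655--678; arXiv:1209.6022.

\end{document}
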